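# Classification and general solution of the supersymmetric SUToda lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the fermionic SUToda$(2,2;\{s_j^+,s_j^-\})$ lattices are supersymmetric. A local supercharge squaring to $\partial_-$, of any differential order and with arbitrary smooth coefficients, exists if and only if $s^-_j=1$ on every link. The lattice is then $N=(0|2)$ superconformal for every choice of the $s^+_j$, except that a closed lattice of odd length has $N=(0|1)$ supersymmetry. These numbers are maximal among polynomial supercharges. We also give the general solution of all these lattices without assuming fixed ends.

## 1. Introduction

In Ref. [1], Derjagin, Leznov and Sorin extended the UToda$(2,2)$ lattice [2] (see also [3]) to a family of lattices with fermions, associated with $sl(n|n-1)$ and labelled by numbers $s^\pm_j\in\{0,1\}$. They solved it for fixed ends and found two supersymmetric members: the known $N=(2|2)$ Toda lattice [4] and the new $N=(0|2)$ f-Toda lattice. They left the classification of the supersymmetric members as an open question.

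Later, the f-Toda hierarchy and a wider class of hierarchies were constructed in [5], and the semi-infinite $N=(2|2)$ lattice was treated in [6]. In [7] both lattices, including closed ones, were obtained from one zero-curvature representation. It was observed there that two of the four known supersymmetries survive the reduction to the f-Toda lattice.

To our knowledge the classification has remained open. The difficulty lies in excluding supersymmetry, since the failure of known transformations says nothing about higher-order or nonlinearly realized ones. The closest exclusion result we know [8] concerns other Toda models, and only sigma-model supersymmetry and polynomial currents.

This letter settles the question for finite, semi-infinite, infinite and closed lattices:

* **(A)** If $s^-_j=1$ on every link, then for arbitrary $s^+_j$ the lattice is $N=(0|2)$ superconformal. The exception is a closed lattice of odd length, which has $N=(0|1)$ supersymmetry.
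* **(B)** If $s^-_j=0$ on even one link, no local supercharge squares to $\partial_-$, whatever its order and functional form.
* **(C)** The numbers of supercharges in (A) are maximal among those polynomial in the fermions and the derivatives of the fields.

The same statements hold with $+$ and $-$ interchanged. We also solve every lattice of the family in terms of its characteristic data, with or without ends, and prove that all bounded solutions are obtained.

The main new point is (B). Its proof uses the highest-derivative arguments of Zhiber and Shabat [9] and a super version of the characteristic algebra of [10]. Statement (A) extends the observation of [7] to all patterns $s^+$. The solution adapts the Gauss factorization of [1, 3, 11]; for the bosonic lattice, see [12] on characteristic data and [13] on Fredholm determinants.

## 2. Structure of the local symmetries

The nodes $j$ run over an interval of $\mathbb Z$ with at least two elements, possibly infinite, or over $\mathbb Z/p\mathbb Z$ with $p\ge4$ (a closed lattice). The numbers $s^\pm_j$ belong to the link $(j,j+1)$. Quantities attached to absent nodes or links are zero. For invertible bosonic fields $g_j=e^{\varphi_j}$ and fermionic fields $\gamma_j^\pm$, the equations of [1] are

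$$
\partial_+\partial_-\varphi_j=T_{j+1}-T_{j-1},\qquad
\partial_\pm\gamma^\mp_j=s^\mp_jg_{j+1}\gamma^\pm_{j+1}-s^\mp_{j-1}g_{j-1}\gamma^\pm_{j-1},\tag{1}
$$

$$
T_j\equiv g_j\,(s_j^+s_j^-g_{j+1}-s_{j-1}^+s_{j-1}^-g_{j-1}+\gamma_j^-\gamma_j^+).
$$

They are invariant under $z_+\leftrightarrow z_-$, $s^+\leftrightarrow s^-$, $\gamma^\pm\to i\gamma^\mp$. It therefore suffices to discuss supersymmetry along $z_-$.

On the equations, the independent variables are the $\varphi_j$ and the *$(\pm)$-jets* $\partial_\pm^{m+1}\varphi_j$, $\partial_\pm^m\gamma_j^\pm$ with $m\ge0$. A *local function* depends on finitely many of them. It is polynomial in the fermions, with complex coefficients that are smooth near an arbitrarily chosen point of the bosonic variables. We write ${\cal J}_\pm$ for the local functions of the $(\pm)$-jets alone, and $f^\circ$ for $f$ with all fermions set to zero.

An *odd local symmetry* is an odd derivation $Q$ of local functions that acts by the chain rule and commutes with $\partial_\pm$. For infinitely many nodes, the differential order of $Q\varphi_j$ and $Q\gamma_j^\pm$ is assumed bounded in $j$. A system of $N$ *supercharges* consists of such symmetries with $\{Q_a,Q_b\}=2\delta_{ab}\partial_-$.

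We now reduce an arbitrary $Q$ to a few linear relations in ${\cal J}_-$.

**Dependence on $\varphi$.** Let ${\cal P}$ be the ring of local functions that are polynomial in the $\varphi_j$ and $g_j$. It is preserved by $\partial_\pm$ and by all partial derivatives, and $f\in{\cal P}$ whenever all $\partial f/\partial\varphi_j\in{\cal P}$. We show that $Q\varphi_j$ and $Q\gamma^\pm_j$ lie in ${\cal P}$.

Let $w$ denote a $\varphi_j$ or a $(+)$-jet, and put $w'=\partial_+w$. Assign order $m$ to $\partial_+^m\varphi_j$ and order $m+\frac12$ to $\partial_+^m\gamma_j^+$. By (1), $\partial_+$ of a $(-)$-jet contains no $w'$, while $\partial_-w$ contains only variables $\tilde w$ of lower order than $w$, besides $(-)$-jets. Hence

$$
\Big[\frac{\partial}{\partial w'},\partial_+\Big]=\frac{\partial}{\partial w},\qquad
\Big[\frac{\partial}{\partial w},\partial_-\Big]=\sum_{{\rm ord}\,\tilde w>{\rm ord}\,w}c_{\tilde w}\frac{\partial}{\partial\tilde w},\qquad c_{\tilde w}\in{\cal P}.\tag{2}
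$$

Descending induction on the order, using the first identity, shows that $\partial_+f\in{\cal P}$ implies all $\partial f/\partial w\in{\cal P}$. Together with the mirror argument this gives

$$
\partial_+f\in{\cal P}\ \ \text{or}\ \ \partial_-f\in{\cal P}\quad\Longrightarrow\quad f\in{\cal P}.\tag{3}
$$

Now apply $Q$ to (1). Suppose that the derivatives of all $Q\varphi_j$, $Q\gamma_j^\pm$ with respect to variables of order greater than $m$ lie in ${\cal P}$. This holds for large $m$. For $w$ of order $m$, use (2) as follows.

1. Differentiating the equation for $\partial_+Q\gamma^-_j$ by $w'$ gives $\partial(Q\gamma_j^-)/\partial w\in{\cal P}$.
2. Differentiating the equation for $\partial_-\partial_+Q\varphi_j$ by $w'$ gives $\partial_-\big(\partial(Q\varphi_j)/\partial w\big)\in{\cal P}$, and (3) applies.
3. If $m>0$, differentiate the equation for $\partial_-Q\gamma_j^+$ by $w$. Its right side involves only $Q\varphi$ and $Q\gamma^-$, with coefficients independent of $w$. So steps 1 and 2 give $\partial_-\big(\partial(Q\gamma^+_j)/\partial w\big)\in{\cal P}$, and (3) applies.

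At $m=0$, steps 1 and 2 yield $Q\gamma^-_j,\,Q\varphi_j\in{\cal P}$. Then $Q\gamma_j^+\in{\cal P}$ by (1) and (3).

**The leading term.** Grade ${\cal P}$ by total degree in the $g_j$. None of $Q$, $\partial_+$, $\partial_-$ lowers this degree; denote their parts that raise it by $k$ by a superscript $(k)$. The same descending induction shows that the kernel of $\partial_\pm^{(0)}$ in degree zero is ${\cal J}_\mp$. The degree-zero part of the symmetry conditions therefore gives

$$
Q^{(0)}\gamma_j^\pm\in{\cal J}_\pm,\qquad \partial_\pm^{(0)}Q^{(0)}\varphi_j\in{\cal J}_\pm .
$$

Since $\partial/\partial w$ commutes with $\partial_-^{(0)}$, every derivative of $Q^{(0)}\varphi_j$ by a $(+)$-jet or by a $\varphi_l$ lies in ${\cal J}_+$. The mirror statement also holds. The derivatives by $\varphi_l$ are thus constants, and they vanish because they are odd. Consequently

$$
Q^{(0)}\varphi_j=F_j+\widetilde F_j,\qquad F_j\in{\cal J}_-,\quad \widetilde F_j\in{\cal J}_+ .
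$$

When working in ${\cal J}_-$ we abbreviate

$$
\partial\equiv\partial_-,\qquad h_j\equiv\partial_-\varphi_j,\qquad \gamma_j\equiv\gamma_j^-,\qquad s_j\equiv s_j^- .
$$

The operator $Q^{(0)}$ restricts to a derivation $q$ of ${\cal J}_-$ that commutes with $\partial$ and satisfies $qh_j=\partial F_j$.

**The relations.** Define odd derivations $X_j$ of ${\cal J}_-$ by $\partial_+^{(1)}f=\sum_jg_j\gamma_j^+X_jf$. From (1) and $[\partial_+,\partial_-]=0$,

$$
X_j\partial=(\partial+h_j)X_j,\qquad X_jh_l=\epsilon_{jl}\gamma_j,\qquad X_j\gamma_l=c_{jl}.\tag{4}
$$

The only nonzero constants are $\epsilon_{j,j\pm1}=\pm1$, $c_{j,j+1}=-s_j$ and $c_{j,j-1}=s_{j-1}$.

For $f\in{\cal J}_-$ write $Q^{(1)}f=\sum_j g_ju_j$. The coefficient of $g_j$ in $Q\partial_+f=\partial_+Qf$ reads

$$
-\gamma_j^+\big(F_jX_j+\{q,X_j\}\big)f+\big(\widetilde F_j\gamma_j^++Q^{(0)}\gamma_j^+\big)X_jf=(\partial_+^{(0)}+\partial_+\varphi_j)\,u_j .
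$$

Take the part of degree one in the fermionic $(+)$-jets. The second term drops out, because its bracket is an even element of ${\cal J}_+$. The right side, if nonzero, contains a differentiated $\gamma^+$, while the first term does not. Both therefore vanish:

$$
\{q,X_j\}=-F_jX_j .\tag{5}
$$

If $\lambda$ is a nonzero linear combination of the $h_l$, then $\partial+\lambda$ is injective on ${\cal J}_-$. Indeed, the highest derivatives force an element of its kernel to be constant, and hence zero.

Applying (5) to $h_l$ gives $(\partial+h_j)X_jF_l=-\epsilon_{jl}(q\gamma_j+F_j\gamma_j)$. Every node has a neighbour, so by injectivity there are even $\kappa_j\in{\cal J}_-$ with

$$
X_jF_l=-\epsilon_{jl}\kappa_j,\qquad q\gamma_j=(\partial+h_j)\kappa_j-F_j\gamma_j .\tag{6}
$$

Applying (5) to $\gamma_l$ and using (6) gives

$$
(\partial+h_j+h_l)X_j\kappa_l=-\epsilon_{jl}(\kappa_l\gamma_j+\kappa_j\gamma_l)-c_{jl}(F_j+F_l).
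$$

Thus $X_j\kappa_l=0$ for $l\neq j\pm1$. Moreover $X_j\kappa_{j+1}=-X_{j+1}\kappa_j\equiv\rho_j$, where

$$
(\partial+h_j+h_{j+1})\rho_j=s_j(F_j+F_{j+1})-\kappa_{j+1}\gamma_j-\kappa_j\gamma_{j+1}.\tag{7}
$$

Finally, the even derivations $Y_j\equiv\{X_j,X_{j+1}\}$ satisfy

$$
Y_j\partial=(\partial+h_j+h_{j+1})Y_j+\gamma_jX_{j+1}-\gamma_{j+1}X_j,\qquad Y_j\gamma_l=0,
$$

$$
Y_jh_l=(\epsilon_{jl}-\epsilon_{j+1,l})\,s_j,\qquad Y_jF_l=(\epsilon_{jl}-\epsilon_{j+1,l})\,\rho_j .\tag{8}
$$

Being even, they do not lower the degree in the fermions. Since $X_{j-1}\kappa_{j+1}=0$, we have $X_{j-1}\rho_j=Y_{j-1}\kappa_{j+1}$. Applying $X_{j-1}$ to (7) and setting the fermions to zero gives

$$
(\partial+h_{j-1}+h_j+h_{j+1})\,(Y_{j-1}\kappa_{j+1})^\circ=s_{j-1}\kappa^\circ_{j+1}-s_j\kappa^\circ_{j-1}.\tag{9}
$$

## 3. The SUToda lattices with and without fixed ends

In this section the fields take values in a finite-dimensional Grassmann algebra. A closed lattice is regarded as a periodic one on $\mathbb Z$. Matrix indices, called *sites*, are the numbers $j$ and $j+1$ with $j$ a node, and matrices act on square-summable sequences.

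Choose bosonic functions $\eta^\pm_j(z_\pm)$ and fermionic functions $\nu_j^\pm(z_\pm)$ such that $\eta^\pm$, $1/\eta^\pm$ and $\nu^\pm$ are smooth maps into bounded sequences. With matrix units $E_{i,k}$, put

$$
A_+=\sum_j\big(\eta_j^+\nu_j^+E_{j,j+1}-s_j^+\eta_j^+\eta^+_{j+1}E_{j,j+2}\big),\qquad
A_-=\sum_j\big(\eta_j^-\nu_j^-E_{j+1,j}+s_j^-\eta_j^-\eta^-_{j+1}E_{j+2,j}\big),
$$

$$
\partial_\pm M_\pm=A_\pm M_\pm,\qquad M_\pm(0)=1,\qquad G=M_+M_-^{-1}.
$$

The $M_\pm$ are norm-convergent ordered exponentials. Let $P_j$ project onto the sites $i\le j$, and write $Z_j=P_jZP_j$ for a matrix $Z$. Triangularity gives

$$
G_j=(M_+)_j\,(1+K_j)\,(M_-^{-1})_j,\qquad K_j=(M_+^{-1})_j\,M_+(1-P_j)M_-^{-1}\,(M_-)_j .
$$

The entries of $M_+$ decay faster than exponentially away from the diagonal, so $K_j$ is of trace class. Hence the inverse $R_j$ of $G_j$ on the range of $P_j$ exists exactly where the Fredholm determinant $\tau_j$ of the numerical part of $1+K_j$ is nonzero. On compact sets $\|K_j\|=O(|z_+z_-|)$ uniformly in $j$, so near the axes all $R_j$ are given by convergent Neumann series.

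Define

$$
r_j=(R_j)_{jj},\qquad \mu^+_j=(GR_j)_{j+1,j},\qquad \mu_j^-=(R_jG)_{j,j+1}.
$$

We shall prove that *the functions*

$$
g_j=\eta_j^+\eta_j^-\,\frac{r_j}{r_{j+1}},\qquad
\gamma_j^\pm=\nu_j^\pm\mp\big(s_j^\pm\eta^\pm_{j+1}\mu^\pm_{j+1}-s^\pm_{j-1}\eta^\pm_{j-1}\mu^\pm_{j-1}\big)\tag{10}
$$

*satisfy (1) at the node $j$ wherever $\tau_i\ne0$ for $|i-j|\le4$. Conversely, let $g$, $1/g$ and $\gamma^\pm$ be smooth maps from a rectangle containing the origin into bounded sequences, and let them solve (1). Then no $\tau_j$ vanishes on the rectangle, and (10) holds with*

$$
\eta_j^+=g_j(z_+,0),\quad \eta_j^-=\frac{g_j(0,z_-)}{g_j(0,0)},\quad \nu_j^+=\gamma_j^+(z_+,0),\quad \nu_j^-=\gamma_j^-(0,z_-).\tag{11}
$$

For the first assertion, let $e_j$ be the unit rows and put $\chi_j=e_jR_j$, $\psi_j=\chi_jG$. The row $e_j-e_jGR_{j-1}$, multiplied by $G_j$, is a multiple of $e_j$. So $r_j$ is invertible and

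$$
\chi_j=r_j(e_j-\mu^+_{j-1}e_{j-1}+\dots),\qquad \psi_j=e_j+\mu_j^-e_{j+1}+\dots,
$$

where the dots denote lower and higher sites respectively.

Suppose that a row $y$ vanishes below the site $m$ and $yG^{-1}$ vanishes above $m'$. Then $y$ is a combination of $\psi_m,\dots,\psi_{m'}$. Indeed, after subtracting such a combination we have $yP_{m'}=0$. Then $(yG^{-1})G_{m'}=0$, which forces $y=0$.

Apply this to the two rows

$$
\partial_+\psi_j=(\partial_+\chi_j+\chi_jA_+)G,\qquad \partial_-\psi_j+\psi_jA_-=(\partial_-\chi_j)G .
$$

We obtain

$$
\partial_+\psi_j=U_{j,j+1}\psi_{j+1}+U_{j,j+2}\psi_{j+2},\qquad
\partial_-\psi_j+\psi_jA_-=\sum_{i=j-2}^{j}V_{ji}\psi_i .\tag{12}
$$

To find the coefficients, multiply the first equation by $G^{-1}$ and compare the entries $j+2$ and $j+1$. With $w_j=\eta_j^+r_j/r_{j+1}$ and $\gamma^\pm_j$ as in (10), this gives

$$
U_{j,j+2}=-s_j^+w_jw_{j+1},\qquad U_{j,j+1}=w_j\gamma_j^+ .
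$$

The entries $j-2$ and $j-1$ of the second equation, and the entry $j$ of its product with $G^{-1}$, give

$$
V_{j+2,j}=s_j^-\eta_j^-\eta_{j+1}^-,\qquad V_{j+1,j}=\eta_j^-\gamma_j^-,\qquad V_{jj}=\partial_-\ln r_j .
$$

These are the matrices (A.1) of the appendix. The rows $\psi_j$ are linearly independent, so cross-differentiating (12) yields the zero-curvature condition (A.2), and hence (1).

For the converse, take the data (11). Form the matrices (A.1) from the given solution, with

$$
v_j=-\int_0^{z_+}(T_j+T_{j-1})\,dz_+ .
$$

They satisfy (A.2), and $U(z_+,0)=A_+$, $V(0,z_-)=A_-$.

Let $\Psi$ solve $\partial_+\Psi=U\Psi$, $\partial_-\Psi=V\Psi$, $\Psi(0,0)=1$. Integrating along the two paths around the rectangle from the origin to $(z_+,z_-)$ gives $\Psi=WM_-=LM_+$. Here $W$ is upper unitriangular and $L$ is lower triangular, and both have bounded triangular inverses.

Thus $G=L^{-1}W$, every $G_j$ is invertible, and $\chi_j=e_jL$, $\psi_j=e_jW$. In particular $r_j=L_{jj}=\exp\int_0^{z_-}v_j\,dz_-$, which gives the formula for $g_j$. The rows of $W$ satisfy (12) with the given $U$ and $V$, which gives the formulas for $\gamma^\pm_j$.

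This proves that (10) is the general solution. Periodic data give periodic fields, and for finite or closed lattices boundedness in $j$ is automatic. For fixed ends, $r_j$ is a ratio of leading superdeterminants of $G$, and (10) takes the form found in [1].

## 4. Classification of the supersymmetric mappings

**1. The $N=(0|2)$ superconformal lattices.** Let $s^-_j=1$ on every link, with $s_j^+$ arbitrary. Take fermionic derivatives with $D^2=\overline D^2=0$ and $\{D,\overline D\}=\partial_-$. Put ${\cal D}_j=D$ for even $j$ and ${\cal D}_j=\overline D$ for odd $j$. For bosonic superfields $B_j$ and fermionic superfields $\Gamma_j$ constrained by ${\cal D}_{j+1}B_j={\cal D}_{j+1}\Gamma_j=0$, consider

$$
{\cal D}_j\Gamma_j=s^+_jB_{j+1}-s^+_{j-1}B_{j-1},\qquad
\partial_+{\cal D}_j\ln B_j=B_{j+1}\Gamma_{j+1}-B_{j-1}\Gamma_{j-1}.\tag{13}
$$

Their components are $g_j=B_j|$, $\gamma_j^-={\cal D}_j\ln B_j|$ and $\gamma_j^+=\Gamma_j|$, where $|$ sets the odd coordinates to zero.

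Both equations are annihilated by ${\cal D}_j$, so each has two independent components: the lowest one and that of its ${\cal D}_{j+1}$-derivative. The first equation fixes the auxiliary field ${\cal D}_j\Gamma_j|$ and gives the equation for $\partial_-\gamma_j^+$. The second gives the equation for $\partial_+\gamma_j^-$ and, because ${\cal D}_j(B_j\Gamma_j)|=T_j$, the equation for $\varphi_j$. Thus (13) is equivalent to (1), and (10) supplies its general solution.

For constants $k_j=k_{j+2}$, the operator $k_1D+k_0\overline D$ acts on the components as

$$
Q\varphi_j=k_{j+1}\gamma_j^-,\qquad Q\gamma_j^-=k_j\,\partial_-\varphi_j,\qquad
Q\gamma_j^+=k_{j+1}(s_j^+g_{j+1}-s^+_{j-1}g_{j-1}),
$$

with $Q^2=k_0k_1\partial_-$. The choices $(k_0,k_1)=(1,1)$ and $(i,-i)$ give two supercharges. The first also descends to closed lattices of odd length.

Under an $N=(0|2)$ superconformal change of coordinates, ${\cal D}_j=\omega_j\widetilde{\cal D}_j$, where $\omega_j=D\tilde\theta$ or $\overline D\tilde{\bar\theta}$ satisfies ${\cal D}_j\omega_j=\partial_+\omega_j=0$. Substitution shows that (13) and the constraints are invariant under

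$$
B_j=\omega_{j+1}\,(\partial_+\tilde z_+)^{1/2}\,\widetilde B_j,\qquad \Gamma_j=(\partial_+\tilde z_+)^{1/2}\,\widetilde\Gamma_j .
$$

This proves (A). The f-Toda lattice is the case $s^+_{2j}=1$, $s^+_{2j+1}=0$.

**2. Lattices with a broken link.** Call a link *broken* if $s^-_j=0$ on it. Such lattices can still have odd symmetries. For example, if the nodes start at $j=1$ and $s_1^-=1$, $s_2^-=0$, then

$$
Q\varphi_2=\gamma_2^-,\qquad Q\gamma_1^-=\partial_-\varphi_1,\qquad Q\gamma_2^+=-s_1^+g_1,
$$

with all other fields fixed, is a symmetry with $Q^2=0$.

We prove the following strong form of (B). *Suppose that some link is broken and that two odd local symmetries satisfy*

$$
\{Q,Q'\}=a\,\partial_-+b\,\partial_++Z,\tag{14}
$$

*where $a,b$ are constants and $Z$ rescales the fields by constants. Then $a=0$.*

For $f\in{\cal J}_-$, let $[f]_i$ be the part of $f$ that is linear in the fermions and contains the jets of $\gamma_i$. For a link $(j,j+1)$ consider the property

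$$
\kappa_j^\circ=0,\qquad s_j\,[F_l]_{j+1}=0\quad\text{for all }l.\tag{15}
$$

First, (15) holds at a broken link. For $s_j=0$, the right side of (7) has linear part $-\kappa^\circ_{j+1}\gamma_j-\kappa^\circ_j\gamma_{j+1}$, which contains no differentiated fermion. The linear part of the left side contains one unless it vanishes. So $\kappa_j^\circ=\kappa_{j+1}^\circ=0$.

Second, we show that (15) together with $s_{j-1}=1$ implies

$$
[F_l]_{j-1}=0\quad\text{for all }l,\qquad \kappa^\circ_{j-2}=0\quad\text{if the node }j-2\text{ exists}.\tag{16}
$$

By (7), (15) and injectivity, $[\rho_j]_{j+1}=0$. Hence (8) gives $[Y_jF_l]_{j+1}=0$. We now compute this quantity directly. Only the linear part of $F_l$ can contribute to it.

* The terms $[F_l]_i$ with $i\ne j\pm1$ contribute nothing, because $X_j$ annihilates the jets of such $\gamma_i$.
* The contribution of $[F_l]_{j+1}$ carries a factor $s_j$, coming from $Y_jh_i$ or from $X_j\gamma_{j+1}$. It vanishes by (15).
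* Write $[F_l]_{j-1}=\sum_m f_m\,\partial^m\gamma_{j-1}$. We have $Y_j\gamma_{j-1}=0$, and induction on $m$ in (8) gives
$$
[Y_j\,\partial^m\gamma_{j-1}]_{j+1}=-\partial^{m-1}\gamma_{j+1}+\text{lower derivatives},\qquad m\ge1 .
$$

Comparing highest derivatives, we find $f_m=0$ for all $m\ge1$. Then (4) and (15) give $(X_jF_l)^\circ=f_0$, while (6) gives $(X_jF_l)^\circ=-\epsilon_{jl}\kappa_j^\circ=0$. This proves the first half of (16).

For the second half, $\kappa_j^\circ=0$ implies $(Y_{j-2}\kappa_j)^\circ=0$. Equation (9) with $j$ replaced by $j-1$ then gives $\kappa^\circ_{j-2}=0$.

Observe that (16) implies (15) at the link $(j-2,j-1)$, so the argument can be iterated. Split the nodes into maximal runs joined by unbroken links. Since some link is broken, every run has a broken link at one of its ends.

If this is the right end, at the node $j$, the iteration gives $\kappa^\circ_i=0$ at the nodes $i=j,j-2,\dots$ of the run. It also gives $[F_l]_i=0$ at its nodes $i=j-1,j-3,\dots$. A broken link at the left end is reduced to this case by reflecting the lattice, which changes the signs of the $X_j$ and preserves (5).

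Thus the nodes fall into two classes that do not depend on the symmetry:

* at nodes of the first class, $(q\gamma_i)^\circ=(\partial+h_i)\kappa^\circ_i=0$;
* at nodes of the second class, $[F_l]_i=0$ for all $l$.

For any two odd symmetries it follows that

$$
(q'F_l)^\circ=\sum_{i,m}\Big(\frac{\partial F_l}{\partial(\partial^m\gamma_i)}\Big)^{\!\circ}\,\partial^m(q'\gamma_i)^\circ=0,
$$

because one factor in every term vanishes. Therefore

$$
(\{q,q'\}h_l)^\circ=\partial\,(qF'_l+q'F_l)^\circ=0 .
$$

On the other hand, the part of (14) of degree zero in the $g_j$ gives $\{q,q'\}h_l=a\,\partial h_l$. Hence $a=0$, which proves (B).

**3. The number of supercharges.** Let $s^-_j=1$ on every link, and let $Q_1,\dots,Q_N$ be supercharges that are polynomial in the jets. Give $\gamma_j$, $h_j$, $\partial$ the weights $\frac12$, $1$, $1$. Then $X_j$ has weight $-\frac12$, and each homogeneous component of $q_a$ satisfies (5).

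By (6), such a component is determined by its $F_j$. These are odd polynomials and so have weight at least $\frac12$. The components of weight $\frac12$ therefore satisfy $\{q_a,q_b\}=2\delta_{ab}\partial$ on their own, and we keep only them.

Their $\kappa_j$ are constants, so $\rho_j=0$, and (9) gives $\kappa_{j-1}=\kappa_{j+1}$. The sequences $\kappa$ thus lie in a space of dimension two, or of dimension one for a closed lattice of odd length.

It remains to see that the sequences belonging to $q_1,\dots,q_N$ are linearly independent. Suppose that $q=\sum_a c_aq_a$ has $\kappa=0$. Then $(q\gamma_j)^\circ=0$ by (6), and $F_j+F_{j+1}=0$ by (7). Consequently

$$
2c_b\,\partial(h_j+h_{j+1})=\big(\{q,q_b\}(h_j+h_{j+1})\big)^\circ=0
$$

for every $b$, so all $c_b$ vanish. This proves (C).

## 5. Conclusion

Supersymmetry of an SUToda lattice along $z_\pm$ is decided by the numbers $s_j^\pm$ of the same sign alone: it exists precisely when none of them vanishes. Of the $4^{2n-3}$ patterns for $sl(n|n-1)$, exactly $2^{2n-2}-1$ are supersymmetric. One has $N=(2|2)$ supersymmetry, $2^{2n-3}-1$ have $N=(0|2)$, and as many have $N=(2|0)$. In particular the f-Toda lattice, in the form (1), has no hidden local supersymmetry along $z_+$. All these lattices are solved by (10), with or without fixed ends.

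The existence criterion covers all local symmetries, whereas the count (C) covers polynomial ones. We make no claim about the number of non-polynomial supercharges, about nonlocal symmetries, or about classifying closed lattices with fewer than four nodes.

## Appendix

Here we record the zero-curvature representation used in Section 3; compare [1, 7]. Given invertible $\eta_j^-(z_-)$, put $w_j=g_j/\eta_j^-$, and let the functions $v_j$ satisfy $v_{j+1}-v_j=-\partial_-\ln w_j$. Define

$$
U=\sum_j\big(w_j\gamma_j^+E_{j,j+1}-s_j^+w_jw_{j+1}E_{j,j+2}\big),
$$

$$
V=\sum_j\big(v_jE_{j,j}+\eta_j^-\gamma_j^-E_{j+1,j}+s_j^-\eta_j^-\eta_{j+1}^-E_{j+2,j}\big),\tag{A.1}
$$

and consider

$$
\partial_+V-\partial_-U=[U,V].\tag{A.2}
$$

Its entries $(j+1,j)$, $(j,j+1)$ and $(j,j)$ are, respectively,

$$
\eta_j^-\,\partial_+\gamma_j^-=\eta_j^-\big(s_j^-g_{j+1}\gamma^+_{j+1}-s^-_{j-1}g_{j-1}\gamma^+_{j-1}\big),
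$$

$$
-\partial_-(w_j\gamma_j^+)=w_j\gamma_j^+(v_{j+1}-v_j)-w_j\big(s_j^+g_{j+1}\gamma^-_{j+1}-s^+_{j-1}g_{j-1}\gamma^-_{j-1}\big),
$$

$$
\partial_+v_j=-T_j-T_{j-1}.
$$

All other entries hold identically. The first two lines are the fermionic equations (1). The difference of the last line at $j+1$ and at $j$ is the bosonic equation.
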